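\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Dunkl's Matrix Weight Formula\\ for Dihedral Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Dunkl, the Gaussian form on the standard module attached to a
two-dimensional representation of a dihedral group is an integral against an
explicit hypergeometric matrix weight. A short proof is given, which covers the
whole interval of integrability and includes the normalizing constant. After a
rescaling the hypergeometric functions are continuous up to both walls of a
chamber, and their end values are Gauss sums. These values give the boundary
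conditions and, through Lagrange's identity, also the constant. No connection
formula and no integration of series is needed.

\smallskip\noindent
\emph{Mathematics Subject Classification:} 33C52; 33C05; 20F55.
\end{abstract}

\section{Introduction}

Polynomials with values in a representation of a reflection group carry a
Gaussian form, which is defined algebraically by means of Dunkl operators. For
the two-dimensional representations of the dihedral groups, with one parameter,
Dunkl~\cite{D14} expressed this form as an integral with an explicit matrix
weight. His proof starts from the general conditions on a weight in
\cite[Section~5]{D13}. It reduces a differential system to the hypergeometric
equation, and treats the second wall of a chamber by connection formulae and
asymptotic expansions. For the normalizing constant it transforms the trace of
the weight by the connection formulae, expands it in double series, integrates
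these termwise and compares the result with the case of parameter zero. The
constant for the two-parameter group $B_2$ was found in~\cite{D13b} from
asymptotics of ${}_3F_2$-sums. Later Shelley-Abrahamson~\cite{SA} proved that a
weight exists, as a tempered distribution, for every finite Coxeter group; he
refers to Dunkl for the explicit dihedral formula. We know of no other proof of
that formula.

The idea of this note is to regard the number $\delta$ which labels the
representation as a continuous spectral parameter. The normalizing integral is
then a boundary term, and the whole proof requires only two values of
hypergeometric functions. These are computed in Section~\ref{s:system}.
Section~\ref{s:kernel} verifies the differential equation and the boundary
conditions for the weight. In Section~\ref{s:integrals} an integration by parts
shows that the integral is a multiple of the Gaussian form. This step follows
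\cite[Section~5]{D13} and \cite[Proposition~4.6]{ES}, and is proved in full.
Section~\ref{s:constant} evaluates the multiple by Lagrange's identity, the
classical device for differentiating the discriminant of Hill's equation
(see~\cite{MW}). The basis of harmonic polynomials constructed in~\cite{D14} is a
separate result, which is neither used nor reproved here.

Fix integers $m\ge3$ and $1\le\ell<m/2$, and a real parameter $\kappa$. Vectors
are rows, $x=r(\cos\theta,\sin\theta)$, and
\[
R(\alpha):=\begin{bmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{bmatrix},
\qquad Z:=\begin{bmatrix}1&0\\0&-1\end{bmatrix},
\qquad \theta_j:=\frac{\pi j}{m}.
\]
The dihedral group $W$ is generated by the reflections $\sigma_j:=R(2\theta_j)Z$,
$0\le j<m$, whose mirrors have the unit normals
$u_j=(u_{j1},u_{j2}):=(-\sin\theta_j,\cos\theta_j)$. Its irreducible
representation $\tau$ with label $\ell$ is given by
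$\tau(\sigma_j)=\tau_j:=R(2\ell\theta_j)Z$. The matrices $\tau_j$ are symmetric
and orthogonal, and $\sum_j\tau_j=0$.

Let $\mathcal P$ be the space of polynomial maps $\mathbb R^2\to\mathbb R^2$, with
$(\sigma_jp)(x):=p(x\sigma_j)\tau_j$. The Dunkl operators are
\begin{equation}\label{e:dunkl}
\D_ip:=\partial_ip+\sum_{j=0}^{m-1}\frac{\kappa u_{ji}}{x\cdot u_j}\,(p\tau_j-\sigma_jp),
\qquad \partial_i:=\frac{\partial}{\partial x_i},\quad i=1,2.
\end{equation}
We use two standard facts, valid for all finite real reflection groups
(see~\cite{DO} and \cite[Section~2]{D13}): the $\D_i$ commute, and
$\Delta_\kappa:=\D_1^2+\D_2^2$ satisfies
$\Delta_\kappa x_i-x_i\Delta_\kappa=2\D_i$. The rules
\begin{equation}\label{e:form}
\langle x_ip,q\rangle=\langle p,\D_iq\rangle,\qquad
\langle\xi,q\rangle=\xi\cdot q(0)\quad\text{for constant }\xi,
\end{equation}
determine a bilinear form on $\mathcal P$. The Gaussian form is
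$\langle p,q\rangle_G:=\langle e^{\Delta_\kappa/2}p,e^{\Delta_\kappa/2}q\rangle$.

To define the weight on the chamber $0<\theta<\pi/m$, write $F={}_2F_1$ and set
$\phi:=m\theta$, $v:=\sin^2\frac\phi2$, $\delta:=\frac12-\frac\ell m$,
\begin{gather*}
f_1(\kappa):=v^{\kappa/2}(1-v)^{-\kappa/2}F\big(\delta,-\delta;\tfrac12+\kappa;v\big),\\
f_2(\kappa):=\frac{\delta}{\frac12+\kappa}\,v^{(1+\kappa)/2}(1-v)^{(1-\kappa)/2}
F\big(1+\delta,1-\delta;\tfrac32+\kappa;v\big),\\
H(\kappa):=\frac{\Gamma(\frac12+\kappa)^2}
{\Gamma(\frac12+\kappa+\delta)\Gamma(\frac12+\kappa-\delta)},\qquad
C:=\frac{\cos\pi\kappa}{2\pi\cos\pi\delta}.
\end{gather*}
(As usual $1/\Gamma(0)=0$.) Then put
\[
Y:=\begin{bmatrix}f_1(\kappa)&f_2(\kappa)\\-f_2(-\kappa)&f_1(-\kappa)\end{bmatrix},
\qquad L:=YR(\delta\phi),\qquad
K:=C\,L^T\begin{bmatrix}H(-\kappa)&0\\0&H(\kappa)\end{bmatrix}L,
\]
and extend $K$ to all the open chambers by
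\begin{equation}\label{e:equiv}
K(xw)=\tau(w)^{-1}K(x)\tau(w),\qquad w\in W.
\end{equation}
Since $K$ does not depend on $r$ we also write $K(\theta)$.

\begin{theorem}[Dunkl~\cite{D14}]\label{t:main}
Suppose $|\kappa|<\frac12$. Then $K$ is integrable on the circle,
\begin{equation}\label{e:main}
\langle p,q\rangle_G=\int_{\mathbb R^2}p(x)K(x)q(x)^Te^{-|x|^2/2}\,dx,
\qquad p,q\in\mathcal P,
\end{equation}
and
\begin{equation}\label{e:det}
\det K=\frac1{4\pi^2}\left(1-\frac{\sin^2\pi\kappa}{\sin^2(\pi\ell/m)}\right).
\end{equation}
The weight $K$ is positive-definite if and only if $|\kappa|<\ell/m$. Among all
real $\kappa$, these are also exactly the values for which the forms
$\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_G$ are
positive-definite.
\end{theorem}

The matrix $K$ is real and symmetric, so the version of~\eqref{e:main} for complex
coefficients, with integrand $qKp^*e^{-|x|^2/2}$, follows by sesquilinearity. We
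assume $|\kappa|<\frac12$ until the last paragraph of the paper.

\section{The hypergeometric system}\label{s:system}

In this section $\delta$ is a free variable in $[0,\frac12]$. We need Euler's
transformation and Gauss's sum \cite[(15.8.1), (15.4.20)]{NIST}: for $\gamma>0$,
\begin{gather*}
F(\alpha,\beta;\gamma;v)=(1-v)^{\gamma-\alpha-\beta}F(\gamma-\alpha,\gamma-\beta;\gamma;v),
\qquad 0\le v<1,\\
F(\alpha,\beta;\gamma;1)=\frac{\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)}
{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)},\qquad \gamma>\alpha+\beta.
\end{gather*}
Let $c:=\frac12+\kappa\in(0,1)$ and
$t:=\tan^\kappa\frac\phi2=\big(\frac v{1-v}\big)^{\kappa/2}$. Rescale $f_1$ and
$f_2$ in opposite directions, $a:=t^{-1}f_1(\kappa)$ and $b:=tf_2(\kappa)$. By
Euler's transformation
\begin{align}
a&=F(\delta,-\delta;c;v)=(1-v)^cF(c-\delta,c+\delta;c;v),\label{e:a}\\
b&=\tfrac\delta c\,v^cF(c-\delta,c+\delta;c+1;v)
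=\tfrac\delta c\,v^c(1-v)^{1-c}F(1+\delta,1-\delta;c+1;v).\label{e:b}
\end{align}

\begin{lemma}\label{l:ab}
The functions $a$, $b$ are jointly continuous on $0\le\phi\le\pi$,
$0\le\delta\le\frac12$, and
\begin{equation}\label{e:ab}
\partial_\phi a=-\delta t^{-2}b,\qquad \partial_\phi b=\delta t^2a,\qquad 0<\phi<\pi.
\end{equation}
The pair $(a,b)$ equals $(1,0)$ at $\phi=0$ and $(H(\kappa),s)$ at $\phi=\pi$,
where $s:=\dfrac{\sin\pi\delta}{\cos\pi\kappa}$.
\end{lemma}

\begin{proof}
For $n\ge1$ we have $|(\delta)_n(-\delta)_n|\le(n-1)!^2$ and
$|(c-\delta)_n(c+\delta)_n|\le(c+1)_{n-1}^2$. So the first series in~\eqref{e:a}
and in~\eqref{e:b} have coefficients $O(n^{-1-c})$ and $O(n^{c-2})$, uniformly in
$\delta$. This proves continuity. Differentiating the first expressions termwise
and comparing with the second expressions gives
\[
\partial_va=-\delta v^{-c}(1-v)^{c-1}b,\qquad \partial_vb=\delta v^{c-1}(1-v)^{-c}a.
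\]
This is~\eqref{e:ab}, because $\partial_\phi=\sqrt{v(1-v)}\,\partial_v$. The values
at $v=0$ are clear. At $v=1$ Gauss's sum gives $a=H(\kappa)$ and
\[
b=\frac{\delta\,\Gamma(c)\Gamma(1-c)}{\Gamma(1+\delta)\Gamma(1-\delta)}
=\frac{\sin\pi\delta}{\sin\pi c}=s.\qedhere
\]
\end{proof}

Write $a_\pm$, $b_\pm$, $H_\pm$ for $a$, $b$, $H$ with the parameter $\pm\kappa$.
Changing the sign of $\kappa$ inverts $t$ and does not change $s$.
From~\eqref{e:ab} and $\partial_\phi t=\kappa t/\sin\phi$ we get
\begin{equation}\label{e:Y}
Y=\begin{bmatrix}ta_+&t^{-1}b_+\\-tb_-&t^{-1}a_-\end{bmatrix},\qquad
\partial_\phi Y=Y\left(\frac{\kappa}{\sin\phi}Z-\delta R\Big(\frac\pi2\Big)\right).
\end{equation}
The last factor has trace zero, so $\det Y=a_+a_-+b_+b_-$ is independent of
$\phi$. Its values at the two ends show that, for every $\delta$,
\begin{equation}\label{e:HH}
\det Y=1,\qquad H_+H_-=1-s^2.
\end{equation}

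\section{The Gaussian kernel}\label{s:kernel}

Return to $\delta=\frac12-\frac\ell m$. Besides~\eqref{e:equiv}, the integration by
parts requires two properties of $K$. The first is its differential equation.
The rotation $R(\delta\phi)$ which relates it to~\eqref{e:Y} is taken from
\cite{D93,D14}.

\begin{proposition}\label{p:ode}
Off the mirrors,
\[
\partial_iK=\sum_{j=0}^{m-1}\frac{\kappa u_{ji}}{x\cdot u_j}\,(\tau_jK+K\tau_j),
\qquad i=1,2.
\]
\end{proposition}

\begin{proof}
Let $\zeta:=e^{2\ii\theta}$ and $\omega:=e^{2\pi\ii/m}$. Then
$\cot(\theta-\theta_j)=\ii+2\ii\omega^j/(\zeta-\omega^j)$, and by partial
fractions
\[
\sum_{j=0}^{m-1}\omega^{j\ell}\cot(\theta-\theta_j)=\frac{2\ii m\zeta^\ell}{\zeta^m-1}
=\frac{m\,e^{-2\ii\delta\phi}}{\sin\phi}.
\]
Apply the real-linear map $e^{\ii\alpha}\mapsto R(\alpha)Z$ to this identity.
Together with~\eqref{e:Y} it gives
\[
\partial_\theta L=\frac{m\kappa}{\sin\phi}\,YZR(\delta\phi)
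=\frac{m\kappa}{\sin\phi}\,LR(-2\delta\phi)Z
=\kappa L\sum_j\cot(\theta-\theta_j)\,\tau_j.
\]
Since $x\cdot u_j=r\sin(\theta-\theta_j)$ and $\sum_j\tau_j=0$, this says $dL=LA$,
where $A:=\kappa\sum_j\tau_j\,d\log|x\cdot u_j|$. As $A^T=A$, we obtain
$dK=AK+KA$ on the first chamber. Each $w\in W$ permutes the mirrors and conjugates
the reflections accordingly, so $A$ obeys the same rule~\eqref{e:equiv} as $K$.
Hence the equation holds on every chamber.
\end{proof}

The second property is that $K$ has no jump across a wall, although it may be
unbounded there.

\begin{proposition}\label{p:wall}
For $0\le j<2m$, as $\varepsilon\to0_+$,
\[
K(\theta_j\pm\varepsilon)=O\big(\varepsilon^{-2|\kappa|}\big),\qquad
K(\theta_j+\varepsilon)-K(\theta_j-\varepsilon)\to0.
\]
In particular $K$ is integrable on the circle.
\end{proposition}

\begin{proof}
By~\eqref{e:equiv} it suffices to take $j=0,1$, and the difference is then
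$\pm(K-\tau_jK\tau_j)$, evaluated in the first chamber with $\phi\to j\pi$. There
\[
K=C\,R(-\delta\phi)NR(\delta\phi),\qquad N:=Y^T\diag(H_-,H_+)\,Y.
\]
By Lemma~\ref{l:ab} and~\eqref{e:Y},
$N=O(t^2+t^{-2})=O(\varepsilon^{-2|\kappa|})$, which is the first claim. Since
$2|\kappa|<1$, replacing $R(\pm\delta\phi)$ by $R(\pm j\pi\delta)$ changes $K$ by
$o(1)$. Also $\tau_j=(-1)^jR(-j\pi\delta)ZR(j\pi\delta)$, because
$2\ell\theta_j=j\pi-2j\pi\delta$. So the second claim amounts to $N-ZNZ\to0$,
that is, $N_{12}\to0$. But
\[
N_{12}=H_-a_+b_+-H_+a_-b_-
\]
is continuous on $[0,\pi]$. It equals $0$ at $\phi=0$, and $H_-H_+s-H_+H_-s=0$ at
$\phi=\pi$.
\end{proof}

\section{Integrals of polynomials}\label{s:integrals}

Let $g:=e^{-|x|^2/2}$, and denote the integral in~\eqref{e:main} by $[p,q]$. It is
a symmetric bilinear form.

\begin{lemma}\label{l:parts}
For $p,q\in\mathcal P$ and $i=1,2$ one has $[(x_i-\D_i)p,q]=[p,\D_iq]$.
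\end{lemma}

\begin{proof}
Put $\psi:=pKq^Tg$. By~\eqref{e:dunkl} and Proposition~\ref{p:ode},
\[
\partial_i\psi=\big\{(\D_ip-x_ip)Kq^T+pK(\D_iq)^T\big\}g
+\sum_j\frac{\kappa u_{ji}}{x\cdot u_j}\big\{(\sigma_jp)Kq^T+pK(\sigma_jq)^T\big\}g.
\]
Integrate over the $W$-invariant set $\Omega_\varepsilon$ obtained by removing
from the plane the $2m$ sectors $|\theta-\theta_j|\le\varepsilon$. All terms are
integrable there, since $K$ is bounded and $|x\cdot u_j|\ge r\sin\varepsilon$.
By~\eqref{e:equiv} the substitution $x\mapsto x\sigma_j$ interchanges the two
terms in the $j$th braces of the sum, and it changes the sign of $x\cdot u_j$. So
the sum integrates to zero, and it remains to prove that
$\int_{\Omega_\varepsilon}\partial_i\psi\,dx\to0$.

Let $(n_1,n_2):=(-\sin\theta,\cos\theta)$. The function $\psi$ is bounded near the
origin in $\Omega_\varepsilon$ and decays rapidly, so the divergence theorem gives
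\[
\int_{\Omega_\varepsilon}\partial_i\psi\,dx
=\sum_{j=0}^{2m-1}\big\{h(\theta_j-\varepsilon)-h(\theta_j+\varepsilon)\big\},
\qquad h(\theta):=n_i\int_0^\infty\psi\,dr.
\]
Here $h$ is a linear combination of the entries of $K(\theta)$ whose coefficients
are trigonometric polynomials. By Proposition~\ref{p:wall}, freezing the
coefficients at $\theta_j$ causes an error $O(\varepsilon^{1-2|\kappa|})$, and the
remaining difference tends to zero.
\end{proof}

\begin{proposition}\label{p:mu}
For $p,q\in\mathcal P$ one has $[p,q]=\mu\langle p,q\rangle_G$, where
$\mu:=\int_0^\pi\tr K\,d\phi$.
\end{proposition}

\begin{proof}
The symmetric matrix $\int Kg\,dx=\int_0^{2\pi}K\,d\theta$ commutes with
$\tau(W)$, so it is scalar. Its trace is
$2m\int_0^{\pi/m}\tr K\,d\theta=2\mu$, so it equals $\mu I$.

Let $E:=e^{-\Delta_\kappa/2}$ and $B(p,q):=[Ep,Eq]$. From
$\Delta_\kappa x_i-x_i\Delta_\kappa=2\D_i$ we have $Ex_i=(x_i-\D_i)E$, and
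Lemma~\ref{l:parts} becomes $B(x_ip,q)=B(p,\D_iq)$. For constant $\xi$, symmetry
gives $B(\xi,x_iq)=B(\D_i\xi,q)=0$, whence
$B(\xi,q)=[\xi,q(0)]=\mu\,\xi\cdot q(0)$. Comparison with~\eqref{e:form} shows
that $B=\mu\langle\cdot,\cdot\rangle$. Now replace $p$, $q$ by $E^{-1}p$,
$E^{-1}q$.
\end{proof}

\section{The normalizing constant}\label{s:constant}

To show that $\mu=1$ we let $\delta$ vary again. A dot denotes
$\partial/\partial\delta$.

\begin{lemma}\label{l:lagrange}
For $0<\delta<\frac12$,
\[
\int_0^\pi\big(f_1(\pm\kappa)^2+f_2(\pm\kappa)^2\big)\,d\phi=H_\pm\dot s-s\dot H_\pm.
\]
\end{lemma}

\begin{proof}
It suffices to treat the upper sign. Mark by a tilde the quantities belonging to a
second value $\tilde\delta$. By~\eqref{e:ab},
\[
\partial_\phi\big(a\tilde b-b\tilde a\big)
=(\tilde\delta-\delta)\big(t^2a\tilde a+t^{-2}b\tilde b\big).
\]
The functions $t^{\pm2}$ are integrable on $(0,\pi)$, so the end values in
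Lemma~\ref{l:ab} give
\[
\int_0^\pi\big(t^2a\tilde a+t^{-2}b\tilde b\big)\,d\phi
=\frac{H_+\tilde s-s\tilde H_+}{\tilde\delta-\delta}.
\]
Let $\tilde\delta\to\delta$. By the same lemma $\tilde a\to a$ and $\tilde b\to b$
uniformly.
\end{proof}

By the definition of $K$,
\[
\tr K=C\big\{H_-\big(f_1(\kappa)^2+f_2(\kappa)^2\big)
+H_+\big(f_1(-\kappa)^2+f_2(-\kappa)^2\big)\big\}.
\]
Lemma~\ref{l:lagrange} and $H_+H_-=1-s^2$ now yield
\[
\mu=C\big\{2H_+H_-\dot s-s\,\partial_\delta(H_+H_-)\big\}
=C\big\{2(1-s^2)\dot s+2s^2\dot s\big\}=2C\dot s
=2C\,\frac{\pi\cos\pi\delta}{\cos\pi\kappa}=1.
\]
With Proposition~\ref{p:mu} this proves~\eqref{e:main}.

Next, $\det K=C^2(1-s^2)$ by~\eqref{e:HH}, and this is~\eqref{e:det} because
$\cos\pi\delta=\sin(\pi\ell/m)$. The matrix $K$ is congruent to
$\diag(H_-,H_+)$, and $H(|\kappa|)>0$. So $K$ is positive-definite exactly when
$\det K>0$, that is, when $|\kappa|<\ell/m$. In that case
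$\langle\cdot,\cdot\rangle_G$ is positive-definite by~\eqref{e:main}, and so is
the equivalent form $\langle\cdot,\cdot\rangle$.

Finally, let $\kappa$ be any real number for which $\langle\cdot,\cdot\rangle$ is
positive-definite. As in \cite[Proposition~4.3]{ES}, consider the polynomials
$p_+:=r^\ell(\cos\ell\theta,\sin\ell\theta)$ and
$p_-:=r^\ell(-\sin\ell\theta,\cos\ell\theta)$, which satisfy
$\sigma_jp_\pm=\pm p_\pm$. By~\eqref{e:dunkl},
$\sum_ix_i\D_ip_\pm=(\ell\mp m\kappa)p_\pm$, and therefore
\[
(\ell\mp m\kappa)\langle p_\pm,p_\pm\rangle
=\langle\D_1p_\pm,\D_1p_\pm\rangle+\langle\D_2p_\pm,\D_2p_\pm\rangle.
\]
The right side is positive, since $\D_1p_\pm=\D_2p_\pm=0$ would force
$\langle p_\pm,p_\pm\rangle=0$ by~\eqref{e:form}. Hence $|\kappa|<\ell/m$, and
Theorem~\ref{t:main} is proved.

\begin{thebibliography}{9}

\bibitem{D93}
Dunkl C.F., Differential-difference operators and monodromy representations of
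Hecke algebras, \emph{Pacific J. Math.} \textbf{159} (1993), 271--298.

\bibitem{D13}
Dunkl C.F., Vector-valued polynomials and a matrix weight function with
$B_2$-action, \emph{SIGMA} \textbf{9} (2013), 007, 23~pages, arXiv:1210.1177.

\bibitem{D13b}
Dunkl C.F., Vector-valued polynomials and a matrix weight function with
$B_2$-action.~II, \emph{SIGMA} \textbf{9} (2013), 043, 11~pages, arXiv:1302.3632.

\bibitem{D14}
Dunkl C.F., Vector polynomials and a matrix weight associated to dihedral groups,
\emph{SIGMA} \textbf{10} (2014), 044, 23~pages, arXiv:1306.6599.

\bibitem{DO}
Dunkl C.F., Opdam E.M., Dunkl operators for complex reflection groups,
\emph{Proc. London Math. Soc.} \textbf{86} (2003), 70--108.

\bibitem{ES}
Etingof P., Stoica E., Unitary representations of rational Cherednik algebras
(with an appendix by S.~Griffeth), \emph{Represent. Theory} \textbf{13} (2009),
349--370, arXiv:0901.4595.

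\bibitem{MW}
Magnus W., Winkler S., Hill's equation, Interscience, New York, 1966.

\bibitem{NIST}
Olver F.W.J., Lozier D.W., Boisvert R.F., Clark C.W. (Editors), NIST handbook of
mathematical functions, Cambridge University Press, Cambridge, 2010.

\bibitem{SA}
Shelley-Abrahamson S., The Dunkl weight function for rational Cherednik algebras,
arXiv:1803.00440.

\end{thebibliography}

\end{document}
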